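\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Surgery in Surface $\times$ I without sutured manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scharlemann and Thompson showed that a Dehn surgery on a knot in $F \times I$ can make $F \times \{0\}$ compressible only if the knot is isotopic to a level curve and the slope is that of the level surface. We give a self-contained elementary proof. Sutured manifold theory is replaced by a count of arcs on a punctured disk. The main step is a short proof of a version of the great web theorem of Gordon and Luecke.
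\end{abstract}

\maketitle

An essential curve on a level surface of $F \times I$ has an obvious surgery that makes $F \times \{0\}$ compressible, namely the one whose slope is cut out by the level surface. Scharlemann and Thompson \cite{ST} proved that there are no other examples.

\begin{thm} \label{thm:main}
Let $F$ be a compact orientable surface and let $N$ be obtained from $F \times I$ by non-trivial surgery on a knot $K$. If $F \times \{0\}$ is compressible in $N$, then $K$ and an essential simple closed curve in $F \times \{0\}$ cobound an annulus in $F \times I$, and the surgery slope is the slope of this annulus.
\end{thm}

Here a closed curve is \emph{essential} if it bounds no disk in $F$. It may be parallel to $\bdd F$, as it must be when $F$ is an annulus.

The proof in \cite{ST} combines three substantial theorems of sutured manifold theory:
\begin{itemize}
\item Gabai's theorem on Dehn filling and the Thurston norm \cite{Ga1},
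\item Gabai's theorem on surgery in solid tori \cite{Ga2}, and
\item Scharlemann's theorem on surgeries yielding reducible manifolds \cite{Sch}.
\end{itemize}
Ni reaches the same conclusion from a weaker hypothesis, using taut foliations and the same two papers of Gabai (\cite[Theorem 1.4]{Ni1}, restated in \cite{Ni2}). For closed $F$, Boyer, Gordon and Zhang had earlier shown that the slope is integral \cite[Proposition 4.6]{BGZ}.

The proof below uses none of these results. Its setting is that of the intersection graphs of Gordon and Luecke \cite{GL1}, which Luecke also applied to a special case of Ni's theorem (see the introduction to \cite{Ni1}). We prove everything we need about these graphs. What is new is the short argument of Section \ref{sec:found}, which takes the place of the long induction in \cite[Chapter 2]{GL1}, and the pigeonhole argument of Section \ref{sec:main}. Only three classical facts are quoted:
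\begin{itemize}
\item The loop theorem \cite[Theorem 4.2]{He}. Let $\Sigma$ be a connected surface in the boundary of a $3$-manifold $Y$. If a loop in $\Sigma$ is null-homotopic in $Y$ and lies outside a given normal subgroup of $\pi_1(\Sigma)$, then some curve in $\Sigma$ outside that subgroup bounds a properly embedded disk in $Y$. This includes Dehn's lemma.
\item If $a \subset F$ is an essential simple closed curve, a properly embedded annulus in $F \times I$ with boundary $a \times \bdd I$ is carried to $a \times I$ by an isotopy fixing $F \times \{0\}$ \cite[Lemma 3.4]{Wa}.
\item An essential simple closed curve is not a proper power in $\pi_1(F)$ \cite[Proposition 1.4]{FM}.
\end{itemize}

\medskip

We fix some notation. We may take $F$ to be connected. Let $M = F \times I$, let $X$ be the exterior of $K$ in $M$, let $T = \bdd \eta(K)$, and let $K' \subset N$ be the core of the surgery solid torus. The map $H_1(X) \to H_1(F)$ sends the surgery slope to a multiple of $[K]$. Hence
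\begin{equation} \label{eq:hom}
\text{if a loop $g \subset F \times \bdd I$ is null-homotopic in $N$, then $[g]$ is a multiple of $[K]$.}
\end{equation}
Let $c \subset F$ be an essential simple closed curve such that $c \times \{0\}$ bounds a disk in $N$. Among the properly embedded disks with this boundary, fix one, $\Ph$, that meets $K'$ transversally in the least number $n$ of points. Put $P = \Ph \cap X$. Since $c$ is essential, $n \geq 1$. If $n = 1$ then $P$ will provide the annulus we want, so \emph{in Sections \ref{sec:review} and \ref{sec:found} we assume $n \geq 2$}.

\section{A review of Gordon and Luecke: types and webs} \label{sec:review}

The ideas in this section come from \cite{CGLS}, \cite{GL1} and \cite{GL2}; see \cite{Go} for a survey.

\begin{defin}
A {\bf test curve} is a curve $a \subset F$ that meets $c$ transversally in at most one point and is either a properly embedded arc, or a simple closed curve whose class in $H_1(F;\QQ)$ is not a multiple of $[K]$.
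\end{defin}

Given a test curve $a$, consider the properly embedded surfaces in $M$ that are homeomorphic to $a \times I$ and have the same boundary. Choose one, $\Qh$, that meets $K$ transversally in the least number $m$ of points, and put $Q = \Qh \cap X$. We take $Q$ transverse to $P$, with the curves of $\bdd P$ and $\bdd Q$ on $T$ straight in a flat metric. Subject to this, and without changing $P$, choose $Q$ so that $P \cap Q$ has as few circles as possible.

The arcs of $P \cap Q$ are called \emph{edges}. If $a$ meets $c$ then one edge, the \emph{stray} edge, runs from $\bdd M$ to $T$, and in particular $m \geq 1$. All other edges have both ends on $T$.

\begin{lemma} \label{lemma:circles}
No circle of $P \cap Q$ bounds a disk in $P$ or in $Q$. If $a$ is closed, none is parallel in $Q$ to $a \times \{1\}$. In particular, if $m = 0$ then $P \cap Q = \emptyset$.
\end{lemma}

\begin{proof}
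A circle bounding an innermost disk $D \subset P$ is null-homotopic in $M$, so it bounds a disk $D' \subset \Qh$. Replacing $D'$ by a push-off of $D$ lowers either $m$ or the number of circles. A circle bounding an innermost disk in $Q$ also bounds a disk in $\Ph$. By minimality of $n$ the latter disk lies in $P$, which has just been excluded. Finally, every circle in $\Ph$ is null-homotopic in $N$, while by \eqref{eq:hom} a closed $a \times \{1\}$ is not.
\end{proof}

Assume until the end of Section \ref{sec:found} that $m \geq 1$. The $m$ meridian disks of $\Qh \cap \eta(K)$ are called \emph{vertices}. Each has a sign, that of the intersection of $K$ with $\Qh$. The vertices cut $K$ into $m$ \emph{strands}. Cutting $P$ or $Q$ along all edges but the stray one divides it into \emph{faces}. A face that meets $\bdd M$ has more than one boundary component. So the boundary of a disk face consists alternately of edges and of arcs in $T$, called \emph{corners}.

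\begin{defin}
A {\bf type} is a choice of direction on each strand. Each corner in $P$ runs along a strand and inherits its direction. A disk face of $P$ is {\bf coherent} if its corners all point the same way around its boundary.
\end{defin}

The next lemma adapts an argument from \cite{GL2}; compare \cite[Lemma 3.2 and Theorem 4.3]{Go}.

\begin{lemma} \label{lemma:type}
There is a type for which no disk face of $P$ is coherent. Likewise, the arcs of $K' - \Ph$ can be directed so that no disk face of $Q$ is coherent.
\end{lemma}

\begin{proof}
We show by induction on $|J|$ that any set $J$ of strands can be directed so that none of the disk faces running only along $J$ is coherent. Let $J \neq \emptyset$. The boundary of each such face gives a vector in $\QQ^J$, which counts its passages along each strand algebraically.

Suppose these vectors span $\QQ^J$, and choose $|J|$ faces giving a basis. By Lemma \ref{lemma:circles} their interiors miss $\Qh$. Let $Z$ be a regular neighborhood of the union of $\Qh$, the parts of $\eta(K)$ around the strands in $J$, and these faces. Then $H_*(Z, \Qh; \QQ) = 0$, so by duality $\bdd Z$ is connected, and $\chi(\bdd Z) = 2\chi(\Qh)$. Thus $\bdd Z$ is a sphere if $\Qh$ is a disk. If $\Qh$ is an annulus, $\bdd Z$ is a torus on which both curves of $\bdd \Qh$ are essential. In either case the frontier of $Z$ consists of two surfaces homeomorphic to $\Qh$, each with boundary parallel to $\bdd \Qh$. Together they meet $K$ in $2(m - |J|)$ points, contradicting the minimality of $m$.

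So some non-zero $t \in \QQ^J$ is orthogonal to all the vectors. Direct each strand on which $t \neq 0$ according to the sign of $t$. No face under consideration that runs along one of these strands can be coherent, since its pairing with $t$ is zero. Direct the other strands of $J$ by induction.

The same proof applies to the disk $\Ph \subset N$.
\end{proof}

The vertices and edges form a graph in $\Qh$. If $a$ is closed, cap off $a \times \{1\}$ with an abstract disk, so that the graph always lies in a disk $\Omega$. Let $U$ be a set of vertices. An edge \emph{leaves} $U$ if exactly one of its ends is at a vertex of $U$, and $\ell(U)$ denotes the number of such edges. Let $\overline{U}$ consist of $U$ and all vertices separated from $\bdd \Omega$ by the subgraph that $U$ spans. Call $U$ \emph{filled} if $\overline{U} = U$. Thus $\overline{U}$ is the smallest filled set containing $U$. A vertex of $U$ is \emph{outer} if it can be joined to $\bdd \Omega$ by a path in $\Omega$ that otherwise misses the subgraph spanned by $U$. Every non-empty set has an outer vertex, and the following are immediate:
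\begin{itemize}
\item An edge can leave a filled set only at an outer vertex.
\item The outer vertices of $\overline{U}$ belong to $U$. Hence $\ell(\overline{U}) \leq \ell(U)$.
\item If $U \subset L$ omits an outer vertex of $L$, then so does $\overline{U}$.
\end{itemize}

\begin{defin}
A {\bf great web} is a non-empty filled set $W$ of vertices, all of the same sign, with $\ell(W) < n$.
\end{defin}

A great web contains a Scharlemann cycle, by the argument of \cite[Section 2.6]{CGLS}. In our situation this takes the following form.

\begin{lemma} \label{lemma:cycle}
If there is a great web, then $a$ is closed and some face $E$ of $Q$ is an annulus from $a \times \{1\}$ to a curve whose corners all cross the same component of $T - \bdd P$ in the same direction. The interior of $E$ misses $P$.
\end{lemma}

\begin{proof}
Let $W$ be a great web. Label each edge end on $T$ by the component of $\bdd P$ that contains it. All $n$ labels occur at every vertex. The boundaries of the vertices of $W$, oriented by $\Qh$, all run the same way on $T$. The two ends of an edge are intersections of $\bdd P$ with $\bdd Q$ of opposite sign, so an edge with both ends in $W$ has two different labels.

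An \emph{$x$-cycle} is an embedded directed cycle with vertices in $W$, each of whose edges has label $x$ at its tail. Since $\ell(W) < n$, there is a label $x$ at which no edge leaves $W$. Choose an end labelled $x$ at each vertex of $W$. Following the chosen edges, we never leave $W$ and never backtrack, so we find an $x$-cycle.

Among all such cycles, for all labels $x$, let $C$ bound an innermost disk $D \subset \Omega$. All vertices in $D$ belong to $W$, as $W$ is filled. At each vertex of $C$, choose the edge end that is next to the tail of the outgoing edge, on the side of $D$. These ends have a common label $y$. At each vertex inside $C$, choose any end labelled $y$. Following the chosen edges from any vertex of $D$, we stay in $D$ and arrive at a $y$-cycle, which can only be $C$. So the end chosen at each vertex of $C$ is the head of the incoming edge, and no edge inside $D$ is attached to $C$. There is then no vertex inside $C$ either, since $C$ could not be reached from it.

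Hence $C$ bounds a face whose corners all cross one component of $T - \bdd P$ in one direction. By Lemma \ref{lemma:type} this is not a disk face of $Q$, so $D$ contains the cap. The last assertion follows from Lemma \ref{lemma:circles}.
\end{proof}

The plan is now to show that a great web always exists. Then no test arc can cross $c$, and each closed test curve gives either an annulus that misses $K$ or an annulus $E$ as above. The difficulty is to find a web that is \emph{filled}. We do this by shrinking a set of vertices, changing the type as we go, and keeping the set filled at every step.

\section{Foundational lemmas: finding a great web} \label{sec:found}

Call the two sides of $\Qh$ in $M$ $+$ and $-$, and fix a type $\tau$. Each side of a vertex is \emph{in} or \emph{out}, according as the strand on that side points toward or away from the vertex. A vertex is a \emph{source} if both sides are out and a \emph{sink} if both are in. Sources and sinks alternate along $K$. If there are none, then $\tau$ is an orientation of $K$, and two vertices have the same sign exactly when they have the same side out.

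An edge also has sides $+$ and $-$ in $P$. Side $s$ of a non-stray edge is \emph{diverging} if side $s$ is out at the vertices at both of its ends, \emph{converging} if it is in at both, and \emph{mixed} otherwise.

Let $L$ be a set of vertices containing all sources and sinks. Cut $P$ along just those non-stray edges that have at least one end at a vertex of $L$, and call the pieces \emph{$L$-faces}. A corner of a disk $L$-face may run along several strands, but it passes no vertex of $L$, so $\tau$ still gives it a direction. If the face is not coherent, then its boundary contains both a diverging side and a converging side.

\begin{defin}
The pair $(L, \tau)$ is {\bf good} if $L$ contains all sources and sinks of $\tau$ and no disk $L$-face is coherent.
\end{defin}

\begin{lemma} \label{lemma:count}
Let $(L, \tau)$ be good.
\begin{enumerate}
\item If $R$ is the set of sources and $S$ the set of sinks, then $\ell(R) < n$ or $\ell(S) < n$.
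\item Suppose that $L$ is filled, that $\tau$ is an orientation of $K$, and that $L$ contains a non-empty set $U$ of vertices of one sign such that every edge leaving $U$ ends at a vertex of the other sign. Then there is a great web.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $P$ is cut along $e$ edges to form the $L$-faces. Their Euler characteristics sum to $1 - n + e$, so at least $1 - n + e$ of them are disks. Each disk accounts for two sides that are not mixed. So of the $2e$ sides, \emph{at most $2n - 2$ are mixed}.

(1) A non-stray edge that leaves $R$ or $S$ has a mixed side, and one that leaves both has two. The stray edge leaves at most one of $R$ and $S$. Hence $\ell(R) + \ell(S) \leq 2n - 1$.

(2) Choose such a set $U$, of either sign, with $\overline{U}$ minimal. Every edge leaving $U$ has two mixed sides, so $\ell(\overline{U}) \leq \ell(U) \leq n - 1$. Let $U'$ be the set of vertices of $\overline{U}$ of the other sign. None of them is outer in $\overline{U}$, so every edge leaving $U'$ ends in $\overline{U} - U'$, and $\overline{U'}$ is smaller than $\overline{U}$. By minimality $U'$ is empty, and $\overline{U}$ is a great web.
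\end{proof}

The next lemma is a variant of the derivative of a type in \cite{GL1}. Alternative (b) is what will let us keep our sets filled.

\begin{lemma} \label{lemma:shrink}
Let $(L, \tau)$ be good, let $L' \subset L$ contain all the sources, and let $s \in \{+, -\}$. Suppose that for every edge from a vertex $u \in L'$ to a vertex $v \notin L'$, either
\begin{itemize}
\item[(a)] $u$ is a source, or
\item[(b)] side $s$ is out at $u$ and in at $v$.
\end{itemize}
Then there is a good pair $(L', \tau')$ with the following properties. At a vertex of $L'$, a side that is in for $\tau$ is in for $\tau'$. At a sink of $\tau$ outside $L'$, side $s$ is out for $\tau'$.
\end{lemma}

\begin{proof}
From each sink outside $L'$, set out along $K$ on side $s$ and stop at the first vertex of $L'$. No source has been passed, so the whole segment points toward the sink. Reverse all these segments to get $\tau'$. Then $\tau'$ has the two stated properties, and its sources and sinks lie in $L'$.

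Suppose a disk $L'$-face $D$ is coherent for $\tau'$, and orient $\bdd D$ by $\tau'$. In the rest of the proof, the words in, out, source, sink, converging and diverging refer to $\tau$. The edges in $D$ that have an end in $L$ but none in $L'$ are chords of $D$. If there are $k$ of them, they cut $D$ into $k + 1$ disk $L$-faces, each of which has a diverging side. We get a contradiction by showing that there are at most $k$ diverging sides in all. Let $r$ be the number of times that the interiors of the corners of $D$ pass a sink.

\medskip

\noindent{\bf Claim 1:} The chords have at most $k - r$ diverging sides.

\medskip

No chord ends at a source. So a chord has at most one diverging side, and it has none if it ends at a sink. Each of the $r$ passages is the end of a chord, and at each of them $\bdd D$ crosses $Q$ toward side $s$. But at the two ends of a single chord, $\bdd D$ crosses $Q$ in opposite directions. So these $r$ chords are distinct, which proves the claim.

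\medskip

\noindent{\bf Claim 2:} $\bdd D$ contains exactly $r$ diverging sides.

\medskip

Suppose first that $\bdd D$ runs along a converging side $t$ of an edge, from a vertex $u$ to a vertex $v$. Side $t$ of $v$ is in, and it is reversed in $\tau'$, so $v \notin L'$. Therefore $u \in L'$. Side $t$ of $u$ is in, so (a) fails, (b) holds, and $t \neq s$. Then both sides of $v$ are in, so $v$ is a sink. But at a sink only side $s$ is reversed, a contradiction.

So $\bdd D$ has no converging side. Also its corners pass no source. Going around $\bdd D$, the direction given by $\tau$ therefore changes only at the $r$ sinks and at the diverging sides. These must alternate, which proves the claim and the lemma.
\end{proof}

\begin{prop} \label{prop:web}
There is a great web.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:type}, the set of all vertices is part of a good pair. Suppose its type is an orientation of $K$. If all vertices have the same sign they form a great web, since at most one edge leaves them and $n \geq 2$. Otherwise Lemma \ref{lemma:count}(2) applies, with $U$ the set of all vertices of one sign, chosen to miss the stray edge.

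So we may assume that there is a good pair $(L, \tau)$ in which $L$ is filled and $\tau$ has a sink. Choose one with $|L|$ least. Let $R$ and $S$ be its sets of sources and sinks; both are non-empty. Reversing $\tau$ gives another such pair, with $R$ and $S$ exchanged.

If Lemma \ref{lemma:shrink} applies to a filled set $L' \neq L$ and a side $s$, then by minimality $\tau'$ is an orientation of $K$. A sink in $L'$ would remain a sink, so every vertex of $S$ lies outside $L'$ and has side $s$ out for $\tau'$. It follows that
\begin{itemize}
\item[($*$)] all vertices of $S$ have the same sign. A vertex of $L'$ has this sign if its side $-s$ is in for $\tau$, and has the other sign if its side $s$ is in for $\tau$.
\end{itemize}

\medskip

\noindent{\bf Case 1:} Neither $R$ nor $S$ contains all the outer vertices of $L$.

\medskip

Then $\overline{R} \neq L$. Edges leave $\overline{R}$ only at sources, so Lemma \ref{lemma:shrink} applies to $L' = \overline{R}$ for both choices of $s$. By ($*$), $S$ has one sign. Also no vertex of $\overline{R}$ has a side that is in, since the two choices of $s$ would give it both signs. So $R = \overline{R}$ is filled. Reversing $\tau$ shows that $R$ has one sign and $S$ is filled. By Lemma \ref{lemma:count}(1), one of $R$ and $S$ is a great web.

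\medskip

\noindent{\bf Case 2:} After reversing $\tau$ if necessary, all outer vertices of $L$ are sinks.

\medskip

For each $s$, let $A_s$ be the set of vertices of $L$ whose side $s$ is out. Then $\overline{A_s}$ contains $R$ but no outer vertex of $L$. So an edge leaving $\overline{A_s}$ runs from $A_s$ to $L - A_s$, and Lemma \ref{lemma:shrink} applies to $L' = \overline{A_s}$ by alternative (b). A vertex of $L$ that is neither a source nor a sink lies in some $A_s$ and has side $-s$ in. So by ($*$) all vertices of $L - R$ have the same sign.

Let $U \subset R$ be the set of vertices of $L$ of the other sign. If $U$ is empty then, by Lemma \ref{lemma:count}(1), one of $\overline{R}$ and $\overline{S}$ is a great web. Suppose $U$ is not empty. It contains no outer vertex of $L$, so every edge leaving $U$ ends in $L - U$. Now Lemma \ref{lemma:count}(2) applies to $U$ and the good pair $(\overline{A_+}, \tau')$.
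\end{proof}

\section{The main theorem} \label{sec:main}

\noindent {\bf Theorem \ref{thm:main}} {\em Let $F$ be a compact orientable surface and let $N$ be obtained from $F \times I$ by non-trivial surgery on a knot $K$. If $F \times \{0\}$ is compressible in $N$, then $K$ and an essential simple closed curve in $F \times \{0\}$ cobound an annulus in $F \times I$, and the surgery slope is the slope of this annulus.}

\begin{proof}
We induct on the genus of $F$. The conclusion says that $K$ is isotopic to an essential level curve, with the slope of the level surface, so it is unchanged if the two ends of $F \times I$ are exchanged. We may therefore take $c$ to be non-separating if any non-separating curve in either end bounds a disk in $N$.

If $n = 1$, then $P$ is an annulus from $c \times \{0\}$ to the surgery slope. Since $c$ is not a proper power, that slope is a longitude of $K$, and $P$ extends across $\eta(K)$ to the required annulus.

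So suppose $n \geq 2$. By Proposition \ref{prop:web} and Lemma \ref{lemma:cycle}, no properly embedded arc in $F$ crosses $c$ exactly once. Hence either $c$ is non-separating and $F$ is closed, or $c$ cuts off a subsurface that misses $\bdd F$ and so has positive genus. Thus either $F - c$ contains a once-punctured torus $G$, or $F$ is a torus, in which case we put $G = F$.

Infinitely many slopes in $G$ are represented by test curves. When $G \neq F$, at most one slope is excluded. When $G = F$, every curve that crosses $c$ once is a test curve, by \eqref{eq:hom}. Choose $n + 1$ test curves in $G$ with distinct slopes, drawn as straight lines in a flat torus and missing the puncture if there is one.

Suppose $m = 0$ for one of these curves. Then $\Qh$ misses $K$ and, by Lemma \ref{lemma:circles}, it misses $P$. Cutting $M$ along $\Qh$ gives a product $F' \times I$ containing $K$, where $F'$ is $F$ cut along the curve. The disk $\Ph$ compresses $F' \times \{0\}$ after the surgery. Since $F'$ has smaller genus, and curves essential in $F'$ are essential in $F$, induction finishes the proof.

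Otherwise we derive a contradiction. Proposition \ref{prop:web} and Lemma \ref{lemma:cycle} give an annulus for each of the $n + 1$ curves. As $T - \bdd P$ has only $n$ components, two of the curves, $a$ and $a'$, have annuli $E$ and $E'$ whose corners cross the same component $B$. From now on we regard $a$, $a'$ and $G$ as lying in $F \times \{1\}$.

Let $Y$ be $X$ cut along $P$. An edge of $E$ joins the two ends of $B$, so these ends lie on the same copy of $P$ in $\bdd Y$. Let $\Sigma$ be the union of $B$ with that copy. Capping off its $n - 2$ boundary curves on $T$ gives a once-punctured torus $\Sh \subset N$, with boundary $c \times \{0\}$, that meets $K'$ in $n - 2$ points. The annuli $E$ and $E'$ are properly embedded in $Y$, and they run from $a$ and $a'$ to curves $\gamma$ and $\gamma'$ in $\Sigma$.

Make $E$ and $E'$ transverse. The points of $a \cap a'$ all have the same sign, so the arc of $E \cap E'$ starting at each of them ends on $\Sigma$. Any other arc joins two points of $\gamma \cap \gamma'$ of opposite sign. Hence $\gamma \cdot \gamma' = \pm\, a \cdot a' \neq 0$. The arcs starting on $a \cap a'$ cut $E$ and $E'$ into rectangles, and these rectangles give a homotopy in $Y$ from the inclusion of $a \cup a'$ to a map
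$$h \colon a \cup a' \to \Sigma, \qquad h(a) = \gamma, \quad h(a') = \gamma'.$$

\medskip

\noindent{\bf Case 1:} $G \neq F$.

\medskip

In $N$, the surface $\Sigma$ lies in the union of $\Ph$ and the $1$-handle bounded by $B$, and this union has fundamental group $\ZZ$. The graph $a \cup a'$ carries $\pi_1(G)$, so $\pi_1(G)$ has cyclic image in $\pi_1(N)$. Any homomorphism from $H_1(G) \cong \ZZ^2$ to a cyclic group kills a primitive vector. So some non-separating simple closed curve $g \subset G$ is null-homotopic in $N$, and by Dehn's lemma it bounds a disk. Then $c$ too is non-separating, by the way it was chosen. By \eqref{eq:hom}, $[g]$ and $[c]$ are both non-zero multiples of $[K]$. This is impossible, since some curve in $G$ crosses $g$ once and misses $c$.

\medskip

\noindent{\bf Case 2:} $G = F$ is a torus.

\medskip

The map $h$ does not extend to a map $G \to \Sh$. Indeed $\pi_1(G)$ would have cyclic image in the free group $\pi_1(\Sh)$, forcing $\gamma \cdot \gamma' = 0$. So $h$ takes the boundary of one of the parallelograms of $G - (a \cup a')$ to a loop in $\Sigma$ that is not null-homotopic in $\Sh$. This loop is null-homotopic in $Y$. Apply the loop theorem, with normal subgroup the kernel of $\pi_1(\Sigma) \to \pi_1(\Sh)$, to get a disk in $Y$ whose boundary is essential in $\Sh$. That boundary is either non-separating or parallel to $\bdd \Sh$. In both cases, compressing $\Sh$ yields a disk with boundary $c \times \{0\}$ that meets $K'$ in at most $n - 2$ points. This contradicts the minimality of $n$.
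\end{proof}

\end{document}
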